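\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Propagation of Gevrey regularity for Maxwellian molecules\\
by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, with explicit constants, of the theorem of Desvillettes,
Furioli and Terraneo on the propagation of Gevrey regularity by the Boltzmann
equation for Maxwellian molecules. The equation is evaluated at a single maximum
point in Fourier space, which replaces the Wild expansion, the cut-off
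approximation and the appeal to uniqueness.
\end{abstract}

\section{Introduction}

The subject of this note is the Cauchy problem
\[
\partial_t f=Q(f,f),\qquad f(\cdot,0)=f_0,
\]
for the velocity distribution $f(v,t)$, $v\in\R^3$, $t\geq0$, of a spatially
homogeneous gas of Maxwellian molecules. The collision operator is
\[
Q(f,f)(v)=\int_{\R^3}\int_{S^2}\big(f(v_*)f(w_*)-f(v)f(w)\big)\,
b\Big(\frac{v-w}{|v-w|}\cdot n\Big)\dd n\dd w,
\]
with $v_*=\frac12(v+w+|v-w|n)$ and $w_*=\frac12(v+w-|v-w|n)$. Throughout, the
kernel satisfies
\begin{equation}\label{kernel}
0\leq b\in L^1_{\rm loc}([-1,1[),\qquad
b(x)=O\big((1-x)^{-5/4}\big)\quad\text{as }x\to1,
\end{equation}
so that the cut-off and non cut-off cases are treated together.

For probability densities, Bobylev's identity \cite{Bo88} turns the problem into
\begin{equation}\label{bolt}
\partial_t\hat f(\xi,t)=\int_{S^2}\big(\hat f(\xi^+,t)\hat f(\xi^-,t)-\hat f(\xi,t)\big)\,
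b\Big(\frac{\xi}{|\xi|}\cdot n\Big)\dd n,\qquad \hat f(\xi,0)=\hat f_0(\xi),
\end{equation}
where $\hat f(\xi,t)=\int\e^{-i\xi\cdot v}f(v,t)\dd v$ and
$\xi^\pm=\frac12(\xi\pm|\xi|n)$. We need two facts about these vectors:
\begin{equation}\label{geom}
|\xi^+|^2+|\xi^-|^2=|\xi|^2,\qquad
\int_{S^2}|\xi^-|\,b\Big(\frac{\xi}{|\xi|}\cdot n\Big)\dd n=\Lambda|\xi|,
\end{equation}
where $\Lambda=2\pi\int_{-1}^1\sqrt{(1-x)/2}\;b(x)\dd x$ is finite by
\eqref{kernel}.

By a \emph{solution} we mean a family of probability densities $f(\cdot,t)$ such
that $\hat f$ is continuous on $\R^3\times[0,\infty)$, is differentiable in
$t>0$, and satisfies \eqref{bolt} for $\xi\neq0$. The next result supplies such
solutions. It is recalled only to fix the setting, and our estimates do not use
it.

\begin{theo}[Pulvirenti, Toscani \cite{PT}; Toscani, Villani \cite{TV}]\label{exist}
Let $f_0$ be a probability density on $\R^3$ with
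\begin{equation}\label{moments}
\int v\,f_0\dd v=0,\qquad \int|v|^2f_0\dd v=3,\qquad \int f_0|\log f_0|\dd v<\infty.
\end{equation}
Then \eqref{bolt} has exactly one solution for which \eqref{moments} holds at all
times.
\end{theo}

For this solution the integral in \eqref{bolt} converges absolutely. Indeed,
$|\nabla_\xi\hat f|\leq\sqrt3$ and $\xi-\xi^+=\xi^-$, so the difference under the
integral has modulus at most $2\sqrt3\,|\xi^-|$.

Ukai \cite{U84} showed that Gevrey regularity persists for a short time, and
Carlen, Gabetta and Toscani \cite{CGT} obtained Sobolev bounds, uniform in time,
for the cut-off equation. Gevrey bounds that are uniform in time, with or without
cut-off, are due to Desvillettes, Furioli and Terraneo \cite{DFT}. Furioli,
Pulvirenti, Terraneo and Toscani \cite{FPTT} later proved an analogue for
one-dimensional dissipative models, using a discretization in time.

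\bigskip

Our purpose is to give a simpler proof of the main theorem of \cite{DFT}, in the
following form.

\begin{theo}\label{main}
Let $\psi:[0,\infty)\to[0,\infty)$ be concave, with $\psi(0)=0$, $\psi(r)\leq r$
for large $r$, and $\psi(r)\to\infty$ as $r\to\infty$. Let $K_1\geq1$, $K_2>0$,
and let $f_0$ be a probability density such that
\[
|\hat f_0(\xi)|\leq K_1\e^{-K_2\psi(|\xi|^2)},\qquad \xi\in\R^3.
\]
Take $R_0>0$ so large that
\begin{equation}\label{R0}
\frac{1+\log K_1}{K_2}\leq\psi(R_0^2)\leq R_0^2,
\end{equation}
and put $K=1/(10R_0^2)$. Then every solution of \eqref{bolt} satisfies, for all
$t\geq0$,
\begin{equation}\label{concl}
|\hat f(\xi,t)|\leq
\begin{cases}
\e^{-K|\xi|^2}, & |\xi|<R_0,\\
\e^{-K\psi(|\xi|^2)}, & |\xi|\geq R_0.
\end{cases}
\end{equation}
\end{theo}

Theorem 2 of \cite{DFT} asserts that \eqref{concl} holds, with some $R_0$ and
$K$, for the solution of Theorem~\ref{exist}. It is therefore contained in the
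statement above. As in that paper, Gevrey regularity follows; the notation is
explained in Section~\ref{sec:gevrey}.

\begin{coro}\label{cor}
Let $f_0$ and $f$ be as in Theorem~\ref{exist}, and assume one of the following:
\begin{itemize}
\item[i)] $\nu>1$ and $f_0\in G_0^\nu(\R^3)$;
\item[ii)] $\nu\geq1$ and $|\hat f_0(\xi)|\leq K_1\e^{-K_2|\xi|^{1/\nu}}$ on
$\R^3$, for some $K_1\geq1$ and $K_2>0$.
\end{itemize}
Then $f(\cdot,t)\in G^\nu(\R^3)$, with bounds independent of $t\geq0$.
\end{coro}

The proof in \cite{DFT} first bounds $\hat f_0$ in three ranges of frequencies,
using a Taylor expansion near the origin and a measure estimate in the middle
range. It then checks, in four cases, a subadditivity inequality for a weight
that is quadratic at low frequencies and given by $\psi$ at high ones. Finally,
the bound is carried by induction through the Wild expansions of truncated
equations, and passed to the limit by the convergence theorem of \cite{PT} and
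the uniqueness theorem of \cite{TV}.

We keep from \cite{DFT} the idea of a subadditive weight with two regimes, but
join the two pieces continuously, which reduces the four cases to one line. A
classical lemma of Cram\'er \cite{Cr} replaces both the Taylor expansion and the
measure estimate. The main change is in the evolution: a maximum principle,
applied directly to the singular equation, replaces the whole approximation
scheme.

The ingredients of this maximum principle have precedents. Division by a power
of $|\xi|$ comes from the Fourier metrics of \cite{GTW,TV}. The weight
$\e^{\lambda t}|\xi|^\alpha$ appears in the stability estimate of Cannone and
Karch \cite{CK}, and the way we bound the product is the Lipschitz property used
in \cite{TV,BCG}. In \cite{CK,Ke} such estimates compare two solutions, and they
reach singular kernels through cut-off approximations. Comparison with a barrier
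is well known in the velocity variable; see \cite{GPV} and, for the argument at a
contact point, \cite{Si}.

The note is arranged as follows:
\begin{itemize}
\item Section~\ref{sec:bolt} contains the complete proof of Theorem~\ref{main};
\item Section~\ref{sec:kac} adapts it to the Kac model;
\item Section~\ref{sec:gevrey} derives Corollary~\ref{cor}.
\end{itemize}

\section{Propagation for the Boltzmann equation}\label{sec:bolt}

\subsection{A preliminary property of initial data}

A bound on $\hat f_0$ at high frequencies forces one at low frequencies. This is
Cram\'er's lemma \cite{Cr}; for the dilation inequality in its proof, see also
\cite{HP}.

\begin{lem}\label{cramer}
Let $g$ be a probability density on $\R^d$ and let $R>0$. If
$|\hat g(\xi)|\leq\e^{-1}$ for $|\xi|\geq R$, then
$|\hat g(\xi)|\leq\e^{-|\xi|^2/(10R^2)}$ for $|\xi|\leq R$.
\end{lem}

\begin{proof}
Given $0<|\xi|\leq R$, choose $m\in\N$ with $R\leq m|\xi|\leq2R$. From
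\[
1-|\hat g(\xi)|^2=2\iint\sin^2\Big(\frac{\xi\cdot(v-w)}2\Big)g(v)g(w)\dd v\dd w
\]
and $|\sin mx|\leq m|\sin x|$, we get
\[
\frac45\leq1-\e^{-2}\leq1-|\hat g(m\xi)|^2\leq m^2\big(1-|\hat g(\xi)|^2\big)
\leq\frac{4R^2}{|\xi|^2}\big(1-|\hat g(\xi)|^2\big).
\]
Hence $|\hat g(\xi)|^2\leq1-|\xi|^2/(5R^2)\leq\e^{-|\xi|^2/(5R^2)}$.
\end{proof}

\subsection{The propagation theorem}

The evolution is handled by the following maximum principle.

\begin{prop}\label{max}
Let $h:[0,\infty)\to[0,\infty)$ be continuous and nonincreasing, and set
$M(\xi)=\e^{-|\xi|^2h(|\xi|)}$. If $f$ is a solution of \eqref{bolt} and
$|\hat f_0|\leq M$, then $|\hat f(\cdot,t)|\leq M$ for all $t\geq0$.
\end{prop}

\begin{proof}
Since $|\xi^+|^2+|\xi^-|^2=|\xi|^2$ and $h(|\xi^\pm|)\geq h(|\xi|)$, we have
\begin{equation}\label{sub}
M(\xi^+)M(\xi^-)\leq M(\xi).
\end{equation}
Put $u=|\hat f|$, fix $\lambda>\Lambda$, and consider, for $\xi\neq0$ and
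$t\geq0$, the continuous function
\[
z(\xi,t)=\e^{-\lambda t}\,\frac{u(\xi,t)-M(\xi)}{|\xi|}.
\]
We must show that $z\leq0$. From $u\leq1$ and
$1-M(\xi)\leq\min\{h(0)|\xi|^2,1\}$ we obtain
\begin{equation}\label{decay}
z(\xi,t)\leq\e^{-\lambda t}\min\big\{h(0)|\xi|,\,|\xi|^{-1}\big\},
\end{equation}
and the right-hand side tends uniformly to zero as $\xi\to0$, as
$|\xi|\to\infty$ and as $t\to\infty$. So if $z$ is positive somewhere, it attains
a positive maximum at a point $(\xi,t)$ with $\xi\neq0$. Moreover $t>0$, because
$z(\cdot,0)\leq0$.

Fix this point, omit $t$ from the notation, and let
$a=\e^{\lambda t}z(\xi,t)>0$. By maximality, and since $u(0)=M(0)=1$,
\[
u(\eta)\leq M(\eta)+a|\eta|\quad\text{for all }\eta\in\R^3,
\qquad\text{with equality at }\eta=\xi.
\]
As $u$ and $M$ take values in $[0,1]$, this and \eqref{sub} give
\begin{equation}\label{contact}
\begin{aligned}
u(\xi^+)u(\xi^-)&\leq M(\xi^+)u(\xi^-)+a|\xi^+|\\
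&\leq M(\xi^+)M(\xi^-)+a|\xi^-|+a|\xi^+|\\
&\leq M(\xi)+a|\xi^-|+a|\xi|\;=\;u(\xi)+a|\xi^-|.
\end{aligned}
\end{equation}
Since $u(\xi)>0$, the function $u$ is differentiable in time at our point, with
$\partial_tu=\operatorname{Re}(\omega\,\partial_t\hat f)$, where
$\omega=\overline{\hat f(\xi)}/u(\xi)$ has modulus one. By \eqref{bolt},
\eqref{contact} and \eqref{geom},
\[
\partial_tu(\xi)=\int_{S^2}\Big(\operatorname{Re}\big(\omega\hat f(\xi^+)\hat f(\xi^-)\big)
-u(\xi)\Big)\,b\dd n\leq a\int_{S^2}|\xi^-|\,b\dd n=\Lambda a|\xi|.
\]
But $\partial_tz=0$ at the maximum, which means that
$\partial_tu(\xi)=\lambda a|\xi|$. This contradicts $\lambda>\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Being concave and nonnegative, $\psi$ is nondecreasing, it is continuous on
$(0,\infty)$, and $\psi(r)/r$ is nonincreasing. Therefore
\[
M(\xi)=
\begin{cases}
\exp\Big(-\dfrac{|\xi|^2}{10R_0^2}\Big), & |\xi|\leq R_0,\\[3mm]
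\exp\Big(-\dfrac{\psi(|\xi|^2)}{10\,\psi(R_0^2)}\Big), & |\xi|\geq R_0,
\end{cases}
\]
has the form required in Proposition~\ref{max}. For $|\xi|\geq R_0$, let
$x=\psi(|\xi|^2)/\psi(R_0^2)\geq1$. The first inequality in \eqref{R0} gives
\[
|\hat f_0(\xi)|\leq K_1\e^{-(1+\log K_1)x}\leq\e^{-x}\leq\min\{M(\xi),\e^{-1}\}.
\]
By Lemma~\ref{cramer}, $|\hat f_0|\leq M$ holds for $|\xi|\leq R_0$ as well.
Proposition~\ref{max} now yields $|\hat f(\cdot,t)|\leq M$ for all $t\geq0$, and
this implies \eqref{concl} because $\psi(R_0^2)\leq R_0^2$.
\end{proof}

\begin{rem}
The factor $|\xi|$ in the definition of $z$ serves two purposes. It dominates
$1-M$ both at the origin and at infinity, so the maximum is attained without any
information on the moments or the decay of the solution. It also makes the error
in \eqref{contact} vanish for grazing collisions, so the kernel never has to be
truncated.
\end{rem}

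\section{The Kac equation}\label{sec:kac}

For the Kac model, $v$ and $\xi$ are real and \eqref{bolt} becomes
\begin{equation}\label{kac}
\partial_t\hat f(\xi,t)=\int_{-\pi/2}^{\pi/2}
\big(\hat f(\xi\cos\theta,t)\hat f(\xi\sin\theta,t)-\hat f(\xi,t)\big)\,b(\theta)\dd\theta .
\end{equation}
Here $b\geq0$ is integrable away from $0$, and $b(\theta)=O(|\theta|^{-\gamma})$
as $\theta\to0$ for some $\gamma\in(1,3)$. Solutions are defined as before. With
$\psi(r)=r^{s/2}$, $0<s\leq2$, the next statement contains the result of
\cite{DFT} for this model.

\begin{theo}
Theorem~\ref{main} holds on $\R$ for solutions of \eqref{kac}, with the same
constants.
\end{theo}

\begin{proof}
Only Proposition~\ref{max} needs to be adapted. Put $\xi^+=\xi\cos\theta$ and
$\xi^-=\xi\sin\theta$, so that \eqref{sub} still holds. Choose
$\alpha\in(\gamma-1,2)$; then
$\Lambda=\int|\sin\theta|^\alpha b(\theta)\dd\theta$ is finite. In the definition
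of $z$, divide by $|\xi|^\alpha$ instead of $|\xi|$. The bound \eqref{decay}
becomes $z\leq\e^{-\lambda t}\min\{h(0)|\xi|^{2-\alpha},|\xi|^{-\alpha}\}$, so a
positive supremum is again attained. At the maximum point, \eqref{contact} reads
$u(\xi^+)u(\xi^-)\leq u(\xi)+a|\xi^-|^\alpha$. Hence
$\lambda a|\xi|^\alpha=\partial_tu\leq\Lambda a|\xi|^\alpha$, which is the same
contradiction.
\end{proof}

\section{Gevrey spaces}\label{sec:gevrey}

It remains to pass from Fourier decay to bounds on derivatives. We follow the
conventions of \cite{rod}.

\begin{defi}
Let $\nu\geq1$. A smooth function $g$ belongs to $G^\nu(\R^3)$ if each compact
set admits a constant $C$ such that $|\partial^lg|\leq C^{|l|+1}(l!)^\nu$ on that
set for all $l\in\N^3$. For $\nu>1$, the compactly supported elements of
$G^\nu(\R^3)$ form the space $G_0^\nu(\R^3)$.
\end{defi}

\begin{theo}[{\cite[Theorem 1.6.1]{rod}}]\label{rodino}
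For $\nu>1$ and $g\in G_0^\nu(\R^3)$, there are $C,\varepsilon>0$ such that
$|\hat g(\xi)|\leq C\e^{-\varepsilon|\xi|^{1/\nu}}$ on $\R^3$.
\end{theo}

\begin{proof}[Proof of Corollary~\ref{cor}]
Theorem~\ref{rodino} reduces case i) to case ii). In that case,
Theorem~\ref{main} with $\psi(r)=r^{1/(2\nu)}$ gives
$|\hat f(\xi,t)|\leq A\e^{-K|\xi|^{1/\nu}}$ for all $\xi$ and $t$, where
$A=\exp(KR_0^{1/\nu})$. Apply $y^k\leq k!\,\e^y$ with $k=|l|$ and
$y=K|\xi|^{1/\nu}/(2\nu)$, and raise it to the power $\nu$. Fourier inversion
then gives
\[
|\partial^lf(v,t)|\leq A\int_{\R^3}|\xi|^{|l|}\e^{-K|\xi|^{1/\nu}}\dd\xi
\leq A\Big(\frac{2\nu}K\Big)^{\nu|l|}(|l|!)^\nu\int_{\R^3}\e^{-\frac K2|\xi|^{1/\nu}}\dd\xi .
\]
Since $|l|!\leq3^{|l|}\,l!$, the right-hand side is at most $C^{|l|+1}(l!)^\nu$,
with $C$ independent of $v$ and $t$.
\end{proof}

The constant $C$ depends only on $K_1$, $K_2$ and $\nu$, and in particular not on
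the kernel. This distinguishes the corollary from the smoothing theorem of
Barbaroux, Hundertmark, Ried and Vugalter \cite{BHRV}. There, Gevrey regularity
is created at positive times from data with finite mass, energy and entropy, but
the kernel must be singular and the Gevrey order depends on the singularity. In
the corollary the regularity comes from the datum alone, and its order is kept
for every kernel satisfying \eqref{kernel}.

\begin{thebibliography}{BHRV17}

\bibitem[BHRV17]{BHRV}
J.-M. Barbaroux, D.~Hundertmark, T.~Ried, and S.~Vugalter.
Gevrey smoothing for weak solutions of the fully nonlinear homogeneous Boltzmann
and Kac equations without cutoff for Maxwellian molecules.
{\em Arch. Ration. Mech. Anal.}, 225:601--661, 2017.

\bibitem[Bob88]{Bo88}
A.~V. Bobylev.
The theory of the nonlinear spatially uniform Boltzmann equation for Maxwell
molecules.
{\em Soviet Sci. Rev. Sect. C Math. Phys. Rev.}, 7:111--233, 1988.

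\bibitem[BCG09]{BCG}
A.~V. Bobylev, C.~Cercignani, and I.~M. Gamba.
On the self-similar asymptotics for generalized nonlinear kinetic Maxwell models.
{\em Comm. Math. Phys.}, 291:599--644, 2009.

\bibitem[CK10]{CK}
M.~Cannone and G.~Karch.
Infinite energy solutions to the homogeneous Boltzmann equation.
{\em Comm. Pure Appl. Math.}, 63:747--778, 2010.

\bibitem[CGT99]{CGT}
E.~A. Carlen, E.~Gabetta, and G.~Toscani.
Propagation of smoothness and the rate of exponential convergence to equilibrium
for a spatially homogeneous Maxwellian gas.
{\em Comm. Math. Phys.}, 199:521--546, 1999.

\bibitem[Cra37]{Cr}
H.~Cram\'er.
{\em Random variables and probability distributions}.
Cambridge University Press, 1937.

\bibitem[DFT09]{DFT}
L.~Desvillettes, G.~Furioli, and E.~Terraneo.
Propagation of Gevrey regularity for solutions of the Boltzmann equation for
Maxwellian molecules.
{\em Trans. Amer. Math. Soc.}, 361:1731--1747, 2009.
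Numbering as in arXiv:math/0611268.

\bibitem[FPTT09]{FPTT}
G.~Furioli, A.~Pulvirenti, E.~Terraneo, and G.~Toscani.
Strong convergence towards self-similarity for one-dimensional dissipative
Maxwell models.
{\em J. Funct. Anal.}, 257:2291--2324, 2009.

\bibitem[GTW95]{GTW}
E.~Gabetta, G.~Toscani, and B.~Wennberg.
Metrics for probability distributions and the trend to equilibrium for solutions
of the Boltzmann equation.
{\em J. Statist. Phys.}, 81:901--934, 1995.

\bibitem[GPV09]{GPV}
I.~M. Gamba, V.~Panferov, and C.~Villani.
Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation.
{\em Arch. Ration. Mech. Anal.}, 194:253--282, 2009.

\bibitem[HP72]{HP}
C.~R. Heathcote and J.~W. Pitman.
An inequality for characteristic functions.
{\em Bull. Austral. Math. Soc.}, 6:1--9, 1972.

\bibitem[Kep21]{Ke}
B.~Kepka.
Self-similar profiles for homoenergetic solutions of the Boltzmann equation for
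non-cutoff Maxwell molecules.
arXiv:2103.10744, 2021.

\bibitem[PT96]{PT}
A.~Pulvirenti and G.~Toscani.
The theory of the nonlinear Boltzmann equation for Maxwell molecules in Fourier
representation.
{\em Ann. Mat. Pura Appl. (4)}, 171:181--204, 1996.

\bibitem[Rod93]{rod}
L.~Rodino.
{\em Linear partial differential operators in Gevrey spaces}.
World Scientific, 1993.

\bibitem[Sil16]{Si}
L.~Silvestre.
A new regularization mechanism for the Boltzmann equation without cut-off.
{\em Comm. Math. Phys.}, 348:69--100, 2016.

\bibitem[TV99]{TV}
G.~Toscani and C.~Villani.
Probability metrics and uniqueness of the solution to the Boltzmann equation for
a Maxwell gas.
{\em J. Statist. Phys.}, 94:619--637, 1999.

\bibitem[Uka84]{U84}
S.~Ukai.
Local solutions in Gevrey classes to the nonlinear Boltzmann equation without
cutoff.
{\em Japan J. Appl. Math.}, 1:141--156, 1984.

\end{thebibliography}
\end{document}
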